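\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{thmone}{Theorem 1}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\dbar{\overline{\partial}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\Lev{\operatorname{Lev}}
\def\Xo{\widehat{X}^{\mathrm{o}}}

\title[The envelope of a boundary cross]{The envelope of holomorphy of a boundary cross:\\ when is the plurisubharmonic wedge maximal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
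\subjclass[2020]{Primary 32D10, 32D15; Secondary 32A40, 32T27, 32U05}
\keywords{Boundary cross, envelope of holomorphy, plurisubharmonic measure, Levi-flat manifold.}

\begin{document}

\begin{abstract}
Let $X$ be a cross built from pseudoconvex domains $D_j$ and open, $\cC^2$ smooth parts $A_j$ of their boundaries. Pflug and Nguy\^en extended the continuous separately holomorphic functions on $X$ to a wedge defined by plurisubharmonic measures. We determine the largest domain to which these functions extend. It equals their wedge if the $D_j$ are bounded and have $\cC^3$ boundaries, with no assumption on the rank of the Levi form. Under the original hypotheses it can be strictly larger, and need not lie in $D_1\times\cdots\times D_N$. This follows from an example: for every finite $\ell$ there is a bounded pseudoconvex domain in $\C^8$, with an open $\cC^\ell$ smooth boundary piece $A$, on which all holomorphic functions continuous up to $A$ extend to a fixed larger domain.
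\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

A cross theorem provides a set to which all separately holomorphic functions on a cross extend. We ask whether, for boundary crosses, this set is the largest possible. We begin with the definitions, following \cite{pn1} where we can. We write $|g|_M:=\sup_M|g|$, denote upper semicontinuous regularization by a star, and let $\Delta$ be the unit disc.

\subsection{Plurisubharmonic and holomorphic measures}
A {\it pair} $(A,D)$ consists of a pseudoconvex domain $D\subset\C^n$ and a nonempty open set $A\subset\partial D$ on which $D$ is {\it locally $\cC^2$ smooth}. This means that near each point of $A$ one has $D=\{\rho<0\}$ with $\rho\in\cC^2$ and $d\rho\neq0$. Nothing is assumed about $\partial D\setminus A$.

For a bounded open set $D$, the {\it plurisubharmonic measure} $\omega(\cdot,A,D)$ is the regularized supremum of the plurisubharmonic functions $u\le1$ on $D$ whose upper limits on $A$ are $\le0$. It tends to $0$ at the points of $A$, and we set it equal to $0$ there. If relatively compact open subsets $O_k$ of $D\cup A$ increase to $D\cup A$, then
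\begin{equation}\label{exh}
\omega(\cdot,A\cap O_k,D\cap O_k)\searrow\omega(\cdot,A,D).
\end{equation}
For unbounded $D$ this is the definition. See \cite[Propositions 3.2 and 3.3]{pn1}.

We need a holomorphic counterpart of $\omega$. Let
\[
\cA=\cA(A,D):=\cC(D\cup A)\cap\cO(D).
\]
Let $\widetilde D\supset D$ be the $\cA$-envelope of holomorphy of $D$, that is, the maximal Riemann domain over $\C^n$ to which all of $\cA$ extends \cite[Chapter 1]{jp}. For a compact set $L\subset D\cup A$ meeting $A$, and for $z\in\widetilde D$ or $z\in A$, put
\[
\gamma_L(z):=\sup\left\{\tfrac1k\log|g(z)|:\ g\in\cA,\ k>0,\ |g|_{L\cap A}\le1,\ |g|_L\le e^k\right\}.
\]
The {\it holomorphic measure} of $A$ is the function $\gamma(\cdot,A,D):=\inf_L\gamma_L^*$ on $\widetilde D$. We will see that $\gamma\le\omega$ on $D$.

\subsection{Crosses and their wedges}
Let $(A_j,D_j)$, $j=1,\dots,N$, be pairs, where $N\ge2$. Their {\it cross} is
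\[
X:=\bigcup_{j=1}^N A_1\times\cdots\times(D_j\cup A_j)\times\cdots\times A_N .
\]
Let $\cF(X)$ be the algebra of continuous functions on $X$ which, for every $j$, are holomorphic in $z_j\in D_j$ whenever the other variables are fixed in the sets $A_i$. Put
\[
\omega(z):=\sum_j\omega(z_j,A_j,D_j),\qquad \gamma(z):=\sum_j\gamma(z_j,A_j,D_j),
\]
\[
\widehat X:=\Big\{z\in\prod_j(D_j\cup A_j):\ \omega(z)<1\Big\},\qquad \Xo:=\widehat X\cap\prod_jD_j .
\]
The open set $\Xo$ is connected, since by \cite[Proposition 3.8]{pn1} the coordinates can be moved towards the sets $A_j$ one at a time. Let $\widetilde X$ be the connected component of
\[
\Big\{z\in\prod_j\widetilde D_j:\ \gamma(z)<1\Big\}
\]
that contains $\Xo$.

\subsection{Motivation and earlier work}
When the sets $A_j$ lie inside the domains, the theory leads from Hartogs, Siciak and Zahariuta to the theorem of Alehyane and Zeriahi \cite{az}. For boundary sets, Gonchar \cite{go} treated Jordan domains in the plane. The starting point of this paper is the following result.

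\begin{thmone}[Pflug--Nguy\^en \cite{pn1}]
Every $f\in\cF(X)$ is the restriction of a unique $\hat f\in\cC(\widehat X)\cap\cO(\Xo)$. If $f$ is bounded, then
\[
|\hat f|\le|f|_{A_1\times\cdots\times A_N}^{1-\omega}\,|f|_X^{\omega}\quad\text{on }\widehat X .
\]
\end{thmone}

The hypotheses were later weakened considerably \cite{pn2,ng1}, always with a wedge defined by plurisubharmonic measures. The aim of the theory, stated as Problem 1 in the survey \cite{ng2}, is to find the {\it optimal} set of extension, the envelope of holomorphy of the cross. Pflug and Nguy\^en determined it for certain crosses in \cite{pn3}. We claim nothing new about maximality when the factors are planar, or strictly pseudoconvex along $A_j$.

The set $\Xo$ is pseudoconvex, but this does not settle the matter. A function that is singular on $\partial\Xo$ has to be continuous up to the cross, and the existence of such functions is a problem of boundary regularity on weakly pseudoconvex domains.

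For bounded domains with $\cC^\infty$ boundary, Kohn \cite{ko}, Catlin \cite{ca} and Hakim--Sibony \cite{hs} provide many holomorphic functions that are regular up to the boundary. Two obstacles remain. First, the theorems on hulls in \cite{ca,hs} concern plurisubharmonic functions continuous on $\overline D$, and $\omega(\cdot,A,D)$ is in general not one of them. Second, Theorem 1 assumes smoothness only on $A$. Sibony's example \cite{si} shows that boundedness near a rough boundary can force holomorphic extension. Here no condition is imposed near the rough part, so one might expect a local form of these theorems to hold. We show that it does not.

\subsection{The main result}

\begin{mainthm}
Let $X$ be the cross of the pairs $(A_j,D_j)$, $j=1,\dots,N$.

\noindent{\rm 1)} The envelope of holomorphy of $X$ is $\widetilde X$. That is, every $\hat f$, $f\in\cF(X)$, extends holomorphically to $\widetilde X$, and no larger Riemann domain has this property. The estimate in Theorem 1 holds on $\widetilde X$ with $\gamma$ in place of $\omega$.

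\noindent{\rm 2)} If $D$ is bounded and $\partial D$ is of class $\cC^3$, then $\widetilde D=D$ and $\gamma(\cdot,A,D)=\omega(\cdot,A,D)$ for every pair $(A,D)$. If all the $D_j$ are of this kind, then $\widetilde X=\Xo$, so the wedge of Theorem 1 is maximal.

\noindent{\rm 3)} For every integer $\ell\ge2$ there is a pair $(A,D)$, with $D\Subset\C^8$ locally $\cC^\ell$ smooth on $A$, such that
\begin{itemize}
\item[(i)] all functions in $\cA(A,D)$ extend holomorphically to a fixed domain in $\C^8$ which contains $D$ and is not contained in $\overline D$;
\item[(ii)] $\gamma(\cdot,A,D)<\omega(\cdot,A,D)$ on a nonempty open subset of $D$.
\end{itemize}
For every cross having this pair as a factor, $\widetilde X\not\subset\prod_jD_j$. In particular, the wedge of Theorem 1 is not maximal.
\end{mainthm}

Here are the ideas of the proof. Part 1) is functional analysis. The Hahn--Banach theorem supplies a substitute for the Carleman formula on which Gonchar's proof rests. For Part 2) we show that bounded plurisubharmonic functions on a $\cC^3$ pseudoconvex domain can be regularized up to the boundary (Theorem \ref{reg}).

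For Part 3) we construct a pseudoconvex weighted cone that is smooth away from its vertex. Its boundary contains the cone over a compact Levi-flat manifold with hyperbolic leaves. Boundedness near a compact part of the smooth boundary then makes the vertex a removable singularity along certain punctured discs. We move this cone holomorphically with a parameter $s\in\Delta$, and continuity at $|s|=1$ turns these conditions into extension to an open set.

Section 2 collects the tools, and Section 3 contains the regularization theorem. Parts 1) and 2) are proved in Section 4. The cone is built in Section 5, and Section 6 proves Part 3) and lists some open questions.

\section{Auxiliary results}

\subsection{Properties of the holomorphic measure}

\begin{lem}\label{gam}
Let $(A,D)$ be a pair.

\noindent{\rm 1)} The function $\gamma$ is plurisubharmonic on $\widetilde D$, $0\le\gamma<1$, and $\gamma\le\omega$ on $D$.

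\noindent{\rm 2)} Suppose that $z\in\widetilde D$ and $\gamma(z)<\alpha$, or that $z\in D\cup A$ and $\omega(z)<\alpha$. Then $\gamma_L\le\alpha$ near $z$ for some $L$.

\noindent{\rm 3)} If $\gamma_L(z)\le\alpha$ and $k>0$, there is a complex measure $\mu$ on $L\cap A$ with
\begin{equation}\label{HB}
\Vert\mu\Vert\le e^{k\alpha},\qquad \Big|g(z)-\int g\,d\mu\Big|\le e^{k(\alpha-1)}|g|_L,\quad g\in\cA .
\end{equation}
\end{lem}

\begin{proof}
Uniform convergence on compact subsets of $D\cup A$ makes $\cA$ a Fr\'echet algebra. The extension map $\cA\to\cO(\widetilde D)$ has closed graph. Hence for $K\Subset\widetilde D$ there are $L$ and $C$ with $|g|_K\le C|g|_L$. Applying this to powers of $g$, we may take $C=1$. Thus $0\le\gamma_L\le1$ on $K$ for large $L$, and $\gamma$ is locally a decreasing limit of plurisubharmonic functions.

If $L\supset O_k$, then $\gamma_L\le\omega(\cdot,A\cap O_k,D\cap O_k)$ on $O_k$, and the right side is upper semicontinuous there. By \eqref{exh}, this gives $\gamma\le\omega$ and the second case of 2). The first case follows from the definition, and $\gamma<1$ follows from the maximum principle.

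Under the hypothesis of 3), $|g(z)|\le e^{k\alpha}\max\{|g|_{L\cap A},e^{-k}|g|_L\}$ for $g\in\cA$. By the Hahn--Banach theorem, $g(z)=\int g\,d\mu+\int g\,d\nu$ for measures $\mu$ on $L\cap A$ and $\nu$ on $L$ with $\Vert\mu\Vert+e^k\Vert\nu\Vert\le e^{k\alpha}$.
\end{proof}

\subsection{The $\dbar$-equation up to the boundary}
Write $\Lev\rho(z;\zeta):=\sum\rho_{z_i\bar z_j}(z)\zeta_i\bar\zeta_j$. Let $\Omega$ be a relatively compact open set in a complex manifold of dimension $n$, with Levi pseudoconvex boundary and a $\cC^3$ defining function $\rho$. Then
\begin{equation}\label{levi}
\Lev\rho(z;\zeta)\ge-C\big(|\rho(z)||\zeta|^2+|\partial\rho(z)\zeta|\,|\zeta|\big),\qquad z\in\overline\Omega .
\end{equation}
On $\partial\Omega$ this follows by splitting off the normal component of $\zeta$. It extends to $\overline\Omega$ because the coefficients are Lipschitz.

The next lemma is a form of Kohn's theorem \cite{ko}; see Takegoshi \cite{ta} for line bundles. We prove it because we need finite boundary smoothness and a bound that is polynomial in $m$.

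Let $\cL$ be a holomorphic line bundle with a smooth metric of positive curvature near $\overline\Omega$. Cover $\overline\Omega$ by finitely many small charts $U_i$ that trivialize $\cL$, and fix $\ell\ge n+2$. For an $\cL^m$-valued form $\alpha$ and $0<\delta\le1/m$, put
\[
\Vert\alpha\Vert_\delta:=\sum_i\sum_{|I|\le\ell}\delta^{|I|}\Vert D^I\alpha\Vert_{L^2(\Omega\cap U_i)} .
\]
Here $D^I$ acts on the coefficients in the $i$-th chart and frame. All norms include the metric of $\cL^m$.

\begin{lem}\label{kohn}
For large $m$, every $\dbar$-closed $\cL^m$-valued $(0,q)$-form $\alpha\in\cC^\ell(\overline\Omega)$, $q\ge1$, can be written as $\dbar u$ with $u\in\cC^{\ell-n-2}(\overline\Omega)$ and $|u|_\Omega\le Cm^n\Vert\alpha\Vert_{1/m}$. The constant $C$ does not depend on $m$.
\end{lem}

\begin{proof}
Let $\Theta$ be the curvature form of $\cL$. By \eqref{levi}, $C\Theta-i\partial\dbar\log(-\rho)$ is a complete K\"ahler metric on $\Omega$ for large $C$. The $L^2$ estimates \cite{de} therefore solve $\dbar v=\beta$ with $\Vert v\Vert_{L^2}\le Cm^{-1/2}\Vert\beta\Vert_{L^2}$, for every closed $\beta$ and all large $m$.

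Take a partition of unity $\chi_i$ subordinate to the $U_i$. In each chart choose an open cone such that short segments issuing from $\overline\Omega\cap\operatorname{supp}\chi_i$ in its directions enter $\Omega$. Let $\varphi_i$ be a test function supported in this cone, with integral $1$ and vanishing moments of orders $1,\dots,\ell-1$. Working on coefficients, put
\[
v_{i,\delta}(x):=\int v(x+\delta y)\varphi_i(y)\,dy,\qquad S_\delta v:=\sum_i\chi_iv_{i,\delta},\qquad S'_\delta v:=\sum_i\dbar\chi_i\wedge v_{i,\delta}.
\]
The forms $S_\delta v$ and $S'_\delta v$ are smooth on $\overline\Omega$, and $\dbar S_\delta=S_\delta\dbar+S_\delta'$.

Since $m\delta\le1$, the translations involved change the weights by bounded factors, and changes of frame are uniformly bounded for $\Vert\cdot\Vert_\delta$. Differentiating the kernels, and using Taylor's formula, we obtain for $\Lambda\ge1$
\[
\Vert S'_\delta v\Vert_\delta\le C\Vert v\Vert_{L^2},\qquad \Vert\beta-S_{\delta/\Lambda}\beta\Vert_{\delta/\Lambda}\le C\Lambda^{-\ell}\Vert\beta\Vert_\delta .
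\]
Also, the derivatives of order $r\le\ell$ of $S_\delta v$ are bounded by $C\delta^{-n-r}\Vert v\Vert_{L^2}$. The constants do not depend on $m$, $\delta$ or $\Lambda$.

Let $\delta_j:=\Lambda^{-j}/m$ and $\alpha_0:=\alpha$. Given a closed form $\alpha_j$, solve $\dbar v_j=\alpha_j$ as above and put
\[
\alpha_{j+1}:=\alpha_j-\dbar S_{\delta_{j+1}}v_j=\alpha_j-S_{\delta_{j+1}}\alpha_j-S'_{\delta_{j+1}}v_j .
\]
If $\Lambda$ is large and $m\ge\Lambda^{2\ell}$, then
\[
\Vert\alpha_{j+1}\Vert_{\delta_{j+1}}\le C(\Lambda^{-\ell}+m^{-1/2})\Vert\alpha_j\Vert_{\delta_j}\le\Lambda^{1-\ell}\Vert\alpha_j\Vert_{\delta_j}.
\]
Hence $u:=\sum_jS_{\delta_{j+1}}v_j$ converges in $\cC^{\ell-n-2}(\overline\Omega)$ and has the stated properties.
\end{proof}

\begin{cor}\label{peak}
Let $q\in\overline\Omega$ and let $r\ge0$ be an integer. For large $m$ there are sections $\sigma_m$ of $\cL^m$, holomorphic on $\Omega$ and of class $\cC^r$ on $\overline\Omega$, such that $|\sigma_m|\le2$, $|\sigma_m(q)|\to1$, and $|\sigma_m(q')|\to0$ for every $q'\ne q$.
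\end{cor}

\begin{proof}
Near $q$ there is a holomorphic section $e$ of $\cL$ with $|e|\le1$ and equality only at $q$. Let $\chi$ be a cut-off function equal to $1$ near $q$. Then $\Vert\dbar(\chi e^m)\Vert_{1/m}$ decays exponentially. Subtract from $\chi e^m$ the solution given by Lemma \ref{kohn} with $\ell=r+n+2$.
\end{proof}

\section{Regularization of plurisubharmonic functions}

Approximation results of the following kind are known for star-shaped and for B-regular domains \cite{wi}. The proof uses a sup-convolution adapted to the boundary, followed by gluing in the manner of Richberg \cite{ri}. The point is that the loss of positivity is small in the Levi-null directions, while in the other directions it can be repaired by a uniformly small function.

\begin{theorem}\label{reg}
Let $D\Subset\C^n$ be pseudoconvex with $\cC^3$ boundary, and let $u$ be plurisubharmonic on $D$ with $0\le u\le1$. For every $\epsilon>0$ there is $U\in\cC(\overline D)$, plurisubharmonic on $D$, such that
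\begin{align*}
U(z)&\le\sup\{u(w):\ w\in D,\ |w-z|<\epsilon\}+\epsilon, && z\in\overline D,\\
U(z)&\ge u(z)-\epsilon, && z\in D,\ \dist(z,\partial D)\ge\epsilon .
\end{align*}
\end{theorem}

\begin{proof}
Take a $1$-Lipschitz $\cC^3$ defining function $\rho$ that equals the signed distance near $\partial D$. We choose small positive numbers $\eta,\kappa,\eta_1,t_0$, in this order. The constants $C,C_1,C_2$ depend only on $D$. Put
\[
h(t):=\eta_1\sqrt{1+\log^2(t/t_0)},\qquad q(z,w):=\rho(z)-\rho(w),
\]
\[
\Phi(z,w):=\eta\log\frac{|w-z|}{q(z,w)}+h(|w-z|)\qquad(q>0).
\]
Both terms of $\Phi$ are nonnegative. Define
\begin{align*}
U_1(z)&:=\sup\{u(w)-\Phi(z,w):\ w\in D,\ q(z,w)>0\}, && -2\kappa\le\rho(z)\le0,\\
U_2(z)&:=\sup\{u(w)-h(|w-z|):\ w\in D\setminus\{z\}\}, && \rho(z)<-\kappa/2 .
\end{align*}
The choice $w=z-t_0\nabla\rho(z)$ gives $U_1\ge-\eta_1$. So only points with $\Phi\le2$ matter, and for these
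\begin{equation}\label{range}
t_0e^{-2/\eta_1}\le|w-z|\le t_0e^{2/\eta_1},\qquad q\ge e^{-2/\eta}|w-z| .
\end{equation}
It follows that the supremum is attained and that $U_1$ is continuous. The same is true of $U_2$. As a supremum of the functions $u(\cdot+\xi)-h(|\xi|)$, the function $U_2$ is plurisubharmonic. The maximum principle gives $U_2\ge u-\eta_1$.

\smallskip
\noindent{\bf Step 1:} {\it The Levi form of $\Phi$.}

Let $\nu$ be a $\cC^2$ vector field near $\partial D$ with $\partial\rho(\nu)=1$. For $z$ near $\partial D$ and $|\zeta|=1$, put
\[
\zeta(w):=\zeta+\big(\partial\rho(z)\zeta-\partial\rho(w)\zeta\big)\nu(w),\qquad l(w):=\Lev\rho(w;\zeta(w)).
\]
Let $(z,w)$ satisfy \eqref{range}. We estimate the Levi form of $\Phi$ at $(z,w)$ on the vector $(\zeta,\zeta(w))$. This vector annihilates $\partial q$, and $|\zeta(w)-\zeta|\le C|w-z|$. Therefore
\[
\Lev\Phi\le C\eta+\eta\,\frac{l(w)-l(z)}{q(z,w)} .
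\]

Call $(z,\zeta)$ {\it null} if $z\in\partial D$, $\partial\rho(z)\zeta=0$ and $\Lev\rho(z;\zeta)=0$. In that case $\partial\rho(w)\zeta(w)=0$, so $l\ge0$ on $\partial D$, while $l(z)=0$. Hence $dl(z)$ is a multiple of $d\rho(z)$.

Let $\cU$ be the open set of those $(z,\zeta)$ for which the component of $dl(z)$ orthogonal to $d\rho(z)$ has norm less than $e^{-2/\eta}$. It contains all null pairs. For $(z,\zeta)\in\cU$ and small $t_0$, Taylor's formula and \eqref{range} give $l(w)-l(z)\le Cq$. Thus
\begin{equation}\label{LPhi}
\Lev\Phi\le C_1\eta\ \text{ on }\cU,\qquad \Lev\Phi\le C_1\eta+C_1e^{2/\eta}\ \text{ off }\cU .
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it Repairing the loss.}

By \eqref{levi}, for every $K>0$,
\[
\Lev e^{K\rho}=Ke^{K\rho}\big(\Lev\rho+K|\partial\rho\,\zeta|^2\big)\ge-C\quad\text{on }\overline D .
\]
On the compact set of pairs $(z,\zeta)\notin\cU$ with $z\in\partial D$, we have $\Lev\rho>0$ wherever $\partial\rho\,\zeta=0$. So $\Lev e^{K\rho}\to\infty$ uniformly on this set as $K\to\infty$. Fix $K$, and then $\kappa<\epsilon/2$, such that $\eta\Lev e^{K\rho}>C_1e^{2/\eta}$ off $\cU$ whenever $-2\kappa\le\rho\le0$.

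Put $\Theta:=\eta e^{K\rho}+C_2\eta|z|^2$ with $C_2$ large. Then $\Theta$ is plurisubharmonic on $D$, $0\le\Theta\le C\eta$, and $\Lev\Theta$ dominates the bounds in \eqref{LPhi}.

If $w$ realizes $U_1(z)$, then for small $\lambda\in\C$
\[
U_1(z+\lambda\zeta)\ge u(w+\lambda\zeta(w))-\Phi(z+\lambda\zeta,w+\lambda\zeta(w)),
\]
with equality at $\lambda=0$. Hence the generalized Laplacian of the continuous function $U_1+\Theta$ along every complex line is nonnegative. So $U_1+\Theta$ is plurisubharmonic on $\{-2\kappa<\rho<0\}$.

\smallskip
\noindent{\bf Step 3:} {\it Gluing.}

Let $-2\kappa\le\rho(z)\le-\kappa$. Clearly $U_1(z)\le U_2(z)$. Let $w_0$ realize $U_2(z)$, and put $R:=|w_0-z|$. Since $h(4R)-h(R)\le2\eta_1$, we have $u\le u(w_0)+2\eta_1$ on $\partial B(z,4R)$, and hence on $B(z,4R)$. The nonnegative function $u(w_0)+2\eta_1-u$ has mean at most $2\eta_1$ on $B(w_0,3R)$. So for $0<\theta<1/2$ the ball $B(z-R\nabla\rho(z),\theta R)$ contains a point $w$ with
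\[
u(w)\ge u(w_0)-2\eta_1(3/\theta)^{2n}.
\]
This point satisfies $(1-\theta)R\le q(z,w)\le|w-z|\le(1+\theta)R$. Consequently
\[
U_1(z)\ge U_2(z)-2\eta_1(3/\theta)^{2n}-C\theta .
\]

Choose $\chi\in\cC^2(\overline D)$ with $|\chi|\le1$, equal to $1$ near $\{\rho\ge-\kappa\}$ and to $-1$ near $\{\rho\le-2\kappa\}$. Take $0<\mu<\eta$ such that $\mu\chi+\eta|z|^2$ is plurisubharmonic. Choosing $\theta$ and then $\eta_1$ small, we obtain $|U_1-U_2|<\mu$ on $\{-2\kappa\le\rho\le-\kappa\}$. On this set put
\[
U:=\Theta+\eta|z|^2+\max\{U_1+\mu\chi,\ U_2\}.
\]
Use only the first entry of the maximum where $\rho>-\kappa$, and only the second where $\rho<-2\kappa$. The function $U$ is continuous and plurisubharmonic, and it satisfies both inequalities if $\eta$ and $t_0$ are small.
\end{proof}

\section{Proof of Parts 1) and 2) of the Main Theorem}

\subsection{Proof of Part 1)}
Write $\cA_j:=\cA(A_j,D_j)$. For compact sets $L_j\subset D_j\cup A_j$, let $X_L:=X\cap\prod_jL_j$.

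\smallskip
\noindent{\bf Step 1:} {\it Construction of the extension.}

Let $f\in\cF(X)$. By Lemma \ref{gam}, each point of $\widetilde X$, and each point of $\widehat X$, has a neighborhood $\prod_jU_j$ on which $\gamma_{L_j}\le\alpha_j$, for suitable $L_j$ and numbers $\alpha_j$ with $\alpha:=\sum\alpha_j<1$. Fix $M>|f|_{X_L}$. Let $\cS_j$ be the set of functions of $z_j$ obtained from $f$ by fixing the other variables in the sets $L_i\cap A_i$. It is compact in $\cA_j$, and hence equicontinuous on $U_j$.

For an integer $k\ge1$, call a tuple $\mu=(\mu_j)$ of measures on the sets $L_j\cap A_j$ {\it $k$-admissible for $z$} if
\[
\Vert\mu_j\Vert\le e^{k\alpha_j},\qquad\Big|g(z_j)-\int g\,d\mu_j\Big|\le2Me^{k(\alpha_j-1)},\quad g\in\cS_j .
\]
Such tuples exist by \eqref{HB}. Put $I(\mu):=\int f\,d\mu_1\cdots d\mu_N$. Suppose that $\mu$ is $k$-admissible and that $\mu'$ is $k$- or $(k+1)$-admissible for $z$. Changing one measure at a time, we get
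\[
|I(\mu)-I(\mu')|\le4eNMe^{k(\alpha-1)} .
\]
Hence there is a number $F(z)$ such that
\begin{equation}\label{approx}
|F(z)-I(\mu)|\le C_\alpha Me^{k(\alpha-1)}\quad\text{for every $k$-admissible }\mu .
\end{equation}
This number does not depend on the choices made. Indeed, measures satisfying \eqref{HB} remain admissible when the $L_j$ and the $\alpha_j$ are increased. Two choices can therefore be compared by taking the unions of the $L_j$ and the minima of the $\alpha_j$.

By equicontinuity, a tuple satisfying \eqref{HB} at $z$ is $k$-admissible for all nearby points. So \eqref{approx} shows that $F$ is continuous. For fixed $z_2,\dots,z_N$, it also shows that $F$ is the uniform limit on $U_1$ of the functions
\[
z_1\longmapsto\int f(z_1,a_2,\dots,a_N)\,d\mu_2\cdots d\mu_N ,
\]
which belong to $\cA_1$. If $z_i\in A_i$ for all $i\ge2$, we may take the $\mu_i$ to be Dirac masses, and we get $F=f$. The same applies to the other variables.

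Thus $F$ is holomorphic on $\widetilde X$, continuous on $\widehat X$, and equal to $f$ on $X$. By the uniqueness in Theorem 1, $F=\hat f$ on $\widehat X$, and the map $f\mapsto F$ is multiplicative.

Let $f$ be bounded, and put $m:=|f|_{A_1\times\cdots\times A_N}$. By \eqref{approx},
\[
|F(z)|\le e^{k\alpha}m+C_\alpha e^{k(\alpha-1)}|f|_X .
\]
Optimizing in $k$ gives $|F(z)|\le C'_\alpha m^{1-\alpha}|f|_X^\alpha$. Apply this to powers of $f$ and let $\alpha\searrow\gamma(z)$. This proves the estimate.

\smallskip
\noindent{\bf Step 2:} {\it Maximality.}

Let $W\supset\widetilde X$ be a connected Riemann domain to which every $F$ extends. The functions of $\cA_j\subset\cF(X)$ extend to $W$ and depend locally on $z_j$ alone. Their germs define a morphism of Riemann domains $\psi:W\to\prod_j\widetilde D_j$, which is the identity on $\widetilde X$.

Let $V\Subset W$ be a small polydisc, identified with $\psi(V)$. By \eqref{approx}, the map $\cF(X)\to\cO(W)$ has closed graph. As in Lemma \ref{gam}, there are $L_j$ such that $|F|_V\le|f|_{X_L}$ for all $f$. Let $(g_j,k_j)$ be competitors in the definition of $\gamma_{L_j}$. The function
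\[
f:=e^{-k}\prod_jg_j^{\lfloor k/k_j\rfloor}
\]
has modulus at most $1$ on $X_L$, and hence on $V$. Letting $k\to\infty$, we get $\sum_j\gamma_{L_j}(z_j)\le1$ on $V$. Since $V$ is an open product, the regularizations satisfy the same inequality.

Thus $\gamma\circ\psi\le1$ on $W$, and the maximum principle gives $\gamma\circ\psi<1$. Hence $\psi(W)=\widetilde X$. A morphism of $W$ into itself that is the identity on an open set is the identity, so $W=\widetilde X$. \qed

\subsection{Proof of Part 2)}
Fix $z_0\in D$, a compact set $L\subset D\cup A$, and $\epsilon>0$. Apply Theorem \ref{reg} to $u=\omega(\cdot,A,D)$, which tends to $0$ uniformly at $L\cap A$. By \cite[Theorem 1]{fw}, on a bounded $\cC^1$ domain every plurisubharmonic function continuous up to the boundary is a uniform limit of smooth plurisubharmonic functions defined near the closure. So there is a smooth strictly plurisubharmonic function $U$ near $\overline D$ with
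\[
U\le0\ \text{ on }L\cap A,\qquad U\le1\ \text{ on }\overline D,\qquad U(z_0)\ge\omega(z_0,A,D)-\epsilon .
\]
Apply Corollary \ref{peak} to the trivial bundle with norm $|\cdot|e^{-U}$, and divide the sections by $2$. This gives $g_m\in\cC(\overline D)\cap\cO(D)$ with
\[
|g_m|\le e^{mU},\qquad |g_m(z_0)|\ge\tfrac14e^{mU(z_0)}.
\]
Therefore $\gamma_L(z_0)\ge\omega(z_0,A,D)-\epsilon$. Together with Lemma \ref{gam}, this gives $\gamma=\omega$ on $D$.

Now let $p\notin\overline D$. The equation $\sum_i(z_i-p_i)g_i=1$ has a solution that is smooth on $\overline D$. The Koszul complex \cite{ho} converts it into a holomorphic solution by solving finitely many $\dbar$-equations. By Lemma \ref{kohn}, each of them costs at most $n+2$ derivatives, so we can take $g_i\in\cC(\overline D)\cap\cO(D)$. The identity persists on $\widetilde D$, so no point of $\widetilde D$ lies over $p$.

Hence $\widetilde D$ projects into the interior of $\overline D$, which is $D$. The inclusion $D\subset\widetilde D$ is a section of this projection, so $\widetilde D=D$. \qed

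\section{A pseudoconvex cone}

A function $\phi$ on a space with a $\C^*$-action has {\it degree} $m$ if $\phi(t\cdot q)=t^m\phi(q)$. We write $\HH$ for the upper half-plane, and $y:=\Im\tau$ for $\tau\in\HH$.

\subsection{A Levi-flat manifold}
We use the flat circle bundle over a compact hyperbolic Riemann surface (see \cite{do}). We place it in an algebraic variety whose equations have low degree.

Let $\C^*$ act on $(z,w)\in(\C^3\setminus\{0\})\times\C^3$ by $t\cdot(z,w):=(tz,t^{11}w)$. With the bilinear cross product, put
\[
F(z):=z_1^{13}+z_2^{13}+z_3^{13},\qquad G(z,w):=z\times w-\nabla F(z),\qquad V:=\{G=0\}.
\]
The map $G$ has degree $12$, and $z\cdot G=-13F$. The $w$-derivatives of $G$ span the plane $\{v:z\cdot v=0\}$, while $z\cdot dG=-13\,dF\ne0$ on $V$. So $dG$ has rank $3$ along $V$. The manifold $V$ is a bundle of affine lines over the punctured cone $\{F=0\}$.

Write the smooth curve $\{F=0\}\subset\PP^2$ as $\Gamma\backslash\HH$ with $\Gamma\subset PSL_2(\R)$, and lift the covering map to $Z:\HH\to\C^3\setminus\{0\}$. The vectors $Z\times Z'$ and $\nabla F(Z)$ are nonzero and proportional. Multiplying $Z$ by a tenth root of their ratio, we achieve
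\[
Z\times Z'=\nabla F(Z).
\]
This determines the lift up to a tenth root of unity. For $\vartheta\in\Gamma$, the lift $(\vartheta')^{1/10}Z\circ\vartheta$ satisfies the same equation. So it equals $Z$ for a suitable branch of the root. The map
\[
\Xi(t,\tau,x):=t\cdot\Big(Z(\tau),\ Z'(\tau)+\frac{Z(\tau)}{5(\tau-x)}\Big),\qquad t\in\C^*,\ \tau\in\HH,\ x\in\PP^1\setminus\{\tau\},
\]
is a local biholomorphism onto $V$. Every M\"obius map satisfies
\[
\frac{\vartheta'(\tau)}{\vartheta\tau-\vartheta x}=\frac1{\tau-x}+\frac{\vartheta''(\tau)}{2\vartheta'(\tau)}.
\]
It follows that $\Xi(t,\tau,x)=\Xi(t\vartheta'(\tau)^{1/10},\vartheta\tau,\vartheta x)$ for $\vartheta\in\Gamma$. These are the only identifications made by $\Xi$.

The smooth functions
\[
\lambda:=\frac{t^{10}}{y}\,\frac{\bar\tau-x}{\tau-x},\qquad r:=\frac{y\,\Im x}{|\tau-x|^2}
\]
are invariant under $(t^{10},\tau,x)\mapsto(t^{10}\vartheta'(\tau),\vartheta\tau,\vartheta x)$ for all $\vartheta\in PSL_2(\R)$. So they define functions on $V$, of degrees $10$ and $0$. Put $Y:=\{r=0\}\subset V$. Then $Y/\C^*=\Gamma\backslash(\HH\times\R\PP^1)$ is a compact manifold of real dimension $3$, and $\lambda\neq0$ on $Y$.

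Extend $\lambda$ and $r$ smoothly, with the same degrees and with $r$ real, to an invariant neighborhood of $Y$ in $\C^6$. Fix a smaller invariant neighborhood $\mathcal N$, relatively compact in the first one modulo $\C^*$, such that $\lambda\ne0$ on $\overline{\mathcal N}$.

We now choose coordinates near a point $\Xi(t_0,\tau_0,x_0)$ of $Y$. Take $\vartheta\in PSL_2(\R)$ with $\vartheta(\infty)=x_0$, and put $\vartheta_\sigma(\tau):=\vartheta(\tau/(1-\sigma\tau))$ for small $\sigma\in\C$. Then
\[
(t,\tau,\sigma)\longmapsto\Xi\big(t\vartheta_\sigma'(\tau)^{1/10},\vartheta_\sigma(\tau),\vartheta_\sigma(\infty)\big)
\]
is a holomorphic chart of $V$. From now on, $t$, $\tau$ and $y$ refer to this chart, and $\eta:=\Im\sigma$. The invariance above and a direct computation give
\begin{equation}\label{chart}
\lambda=t^{10}/y\ \text{ when }\eta=0,\qquad r=y\eta+|\tau|^2\eta^2\ \text{ on }V .
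\end{equation}
Extend $t,\tau,\sigma$ holomorphically off $V$ with degrees $1,0,0$, and put $g:=G/t^{12}$. Then $(t,\tau,\sigma,g)$ are local coordinates in $\C^6$, in which $Y=\{\eta=0,\ g=0\}$.

\subsection{The cone and its Levi form}
Consider the double covering
\[
\cM:=\{(z,w,P,\alpha):\ (z,w)\in\mathcal N,\ P\in\C,\ \alpha^2=\lambda(z,w)\}
\]
of $\mathcal N\times\C$. Give it the complex structure for which the projection $\pi:=(z,w,P)$ is locally biholomorphic. The group $\C^*$ acts holomorphically on $\cM$ if $P$ and $\alpha$ are given the degrees $25$ and $5$. For large $M_1,M_2$ define
\[
Q:=P/\alpha^5,\qquad\rho:=-\Re Q+M_1\big(|Q|^2+r^2+M_2^2|\alpha|^{-24/5}|G|^2\big),
\]
and let $\cK:=\{\rho<0\}$. The functions $Q$ and $\rho$ have degree $0$. On $\{\rho\le0\}$ we have
\[
|Q|\le\frac1{M_1},\qquad r^2+M_2^2|\alpha|^{-24/5}|G|^2\le\frac1{4M_1^2}.
\]
So $\Omega:=\cK/\C^*$ is relatively compact in the complex manifold $\cM/\C^*$.

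\begin{prop}\label{psc}
There is $M_0$ such that $\partial\Omega$ is smooth and Levi pseudoconvex whenever $M_1,M_2\ge M_0$.
\end{prop}

\begin{proof}
We use finitely many of the charts above. By \eqref{chart}, $Q=p\,y^{5/2}e^{\phi}$, where $p:=\pm P/t^{25}$ and $\phi$ is a smooth function vanishing on $\{\eta=0,\ g=0\}$. The functions $\tau,\sigma,g,p$ are coordinates on $\cM/\C^*$.

Near a given boundary point, translate $\sigma$ by a real constant so that $\Re\sigma=0$ at that point. Then take $M_1\sigma$, $M_1M_2g$ and $M_1p$ as new coordinates, keeping the old names. We obtain
\[
\frac{M_1\rho}{y^{5/2}|e^\phi|}=\rho_0+\rho_1,\qquad\rho_0:=-\Re p+y^{5/2}|p|^2+y^{-1/2}\eta^2+y^{-1/10}|g|^2 .
\]
Here $\rho_1$ is a real quadratic form in $\nu:=(p,\eta,g)\in\R^9$ with smooth coefficients. On bounded sets, these coefficients have $\cC^2$ norm $O(\epsilon)$, where $\epsilon:=1/M_1+1/M_2$. At the boundary point, $\nu$ is bounded and $y$ lies in a fixed compact subset of $(0,\infty)$.

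The substitution $(\tau,\sigma,g,p)\mapsto(c\tau,c^{-1}\sigma,c^{-6/5}g,c^{-5/2}p)$, $c>0$, multiplies $\rho_0$ by $c^{-5/2}$. So we may assume that $y=1$ at our point. The equation $\rho_0+\rho_1=0$ then gives
\begin{equation}\label{sphere}
\Re p\ge0,\qquad |p-\tfrac12|^2+\eta^2+|g|^2=\tfrac14+O(\epsilon).
\end{equation}
In particular, $d(\rho_0+\rho_1)\ne0$ there.

For a vector $\zeta$ of type $(1,0)$, put $a:=\partial y(\zeta)$ and
\[
b_1:=\partial p(\zeta)+\tfrac52pa,\qquad b_2:=\partial\eta(\zeta)-\tfrac12\eta a,\qquad b_3:=\partial g(\zeta)-\tfrac1{10}ga,
\]
\[
B:=|b_1|^2+2|b_2|^2+|b_3|^2,\qquad S:=B+|\nu|^2|a|^2 .
\]
Since $y$ and $\eta$ are pluriharmonic,
\begin{align}
\partial\rho_0(\zeta)&=(\bar p-\tfrac12)b_1+2\eta b_2+\langle b_3,g\rangle+\big(\tfrac54p+\tfrac12\eta^2\big)a,\label{first}\\
\Lev\rho_0(\zeta)&=B+\big(-\tfrac52|p|^2+\tfrac14\eta^2+\tfrac1{10}|g|^2\big)|a|^2 .\label{second}
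\end{align}
Because $\rho_1$ is quadratic in $\nu$, we have $|\partial\rho_1(\zeta)|\le C\epsilon\sqrt S$ and $|\Lev\rho_1(\zeta)|\le C\epsilon S$.

Now let $\zeta$ be complex tangent to the boundary. By \eqref{sphere},
\[
\big|\tfrac54p+\tfrac12\eta^2\big|\ge\tfrac54|p|,\qquad |p-\tfrac12|^2+2\eta^2+|g|^2\le\tfrac12+C\epsilon .
\]
The Cauchy--Schwarz inequality in \eqref{first} therefore gives
\[
|p|^2|a|^2\le\tfrac8{25}B+C\epsilon S .
\]
Inserting this into \eqref{second}, we find
\[
\Lev(\rho_0+\rho_1)(\zeta)\ge B-3|p|^2|a|^2+\tfrac1{10}|\nu|^2|a|^2-C\epsilon S\ge\big(\tfrac1{25}-C\epsilon\big)S .
\]
This is nonnegative for small $\epsilon$.
\end{proof}

\subsection{Embedding the cone in $\C^7$}
Suppose that two distinct points of $\overline\cK$ have the same image under $\pi$. They have opposite values of $Q$, so $Q=r=G=0$ at both. Thus they lie over $Y\times\{0\}$; we call such points {\it partners}. We separate them by a small perturbation of $\pi$.

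\begin{prop}\label{emb}
Let $\ell\ge2$ and $M_1=M_0$. For large $M_2$ there is an injective $\cC^\ell$ immersion
\[
\iota=(z,\,w+\epsilon\varphi,\,P):\ \overline\cK\cap\{|z|\le2\}\longrightarrow\C^7 ,
\]
where $\epsilon>0$ and $\varphi:\overline\cK\to\C^3$ is holomorphic on $\cK$ and has degree $m>11$.
\end{prop}

\begin{proof}
First take $M_2=M_0$. Functions of degree $m$ on $\cM$ are the sections of the $m$-th power of a line bundle on $\cM/\C^*$. For small $c>0$, the weight
\[
\log|z|^2+c\big(|w|^2|z|^{-22}+|P|^2|z|^{-50}\big)
\]
gives this bundle positive curvature near $\overline\Omega$. By Corollary \ref{peak}, for any partners $q,q'$ there is a function $\sigma\in\cC^\ell(\overline\cK)\cap\cO(\cK)$ of positive degree with $|\sigma(q)|>|\sigma(q')|$. Using compactness and taking powers, we find $\sigma_1,\dots,\sigma_J$ of one degree $m>11$ that separate all partners.

Put $\varphi:=\sum\sigma_jv_j$ with $v_j\in\C^3$. For given partners, the condition $z\times(\varphi(q)-\varphi(q'))=0$ defines a subspace of real codimension $4$ in the space of tuples $(v_j)$. Modulo $\C^*$, partners form a manifold of real dimension $3$. So for almost every $(v_j)$ there is $c>0$ such that
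\begin{equation}\label{sep}
|z\times(\varphi(q)-\varphi(q'))|\ge c\quad\text{for all partners with }|z|=1 .
\end{equation}
Fix such a $\varphi$. Increasing $M_2$ shrinks $\cK$, so $\varphi$ remains defined.

Write $\iota=\iota_\epsilon$. For $0<t\le2$ we have $\iota_\epsilon(t\cdot q)=t\cdot\iota_{\epsilon t^{m-11}}(q)$. It therefore suffices to work on the compact set $\overline\cK\cap\{|z|=1\}$, for all small $\epsilon$. There $\iota_\epsilon$ is $\cC^1$ close to $\pi$, so it is an immersion.

Suppose that $\iota_{\epsilon_j}(q_j)=\iota_{\epsilon_j}(q_j')$, with $q_j\ne q_j'$ and $\epsilon_j\to0$. The two points have the same $z$ and $P$, and
\[
w_j'-w_j=\epsilon_j\big(\varphi(q_j)-\varphi(q_j')\big).
\]
We may assume that $q_j\to q$ and $q_j'\to q'$. Since $\varphi$ is locally Lipschitz, $q\ne q'$. Hence $q$ and $q'$ are partners. Then $Q(q_j')=-Q(q_j)(1+O(\epsilon_j))$, and \eqref{sep} gives $|G(q_j)-G(q_j')|\ge c\epsilon_j/2$ for large $j$. Adding the inequalities $\rho(q_j)\le0$ and $\rho(q_j')\le0$, we get
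\[
|Q(q_j)|^2+c'M_2^2\epsilon_j^2\le C\epsilon_j|Q(q_j)|,
\]
where $c'>0$ and $C$ do not depend on $M_2$. This is impossible if $4c'M_2^2>C^2$.
\end{proof}

Fix these choices. Let $\cS$ be the strip $\{0<y<M_1^{-2/5}\}\subset\HH$, and consider the map
\[
\beta:\cS\to\cM,\qquad\beta(\tau):=\big(Z(\tau),Z'(\tau),1,y^{-1/2}\big).
\]
It is holomorphic because $\pi\circ\beta$ is. Along it, $r=G=0$ and $Q=y^{5/2}$, so $\beta(\cS)\subset\cK$. From now on, $\cK$ denotes the connected component containing $\beta(\cS)$.

\begin{lem}\label{van}
Let $\phi\in\cO(\cK)$ have negative degree and be bounded on $\cK\cap\{|z|=1/2\}$. Then $\phi\circ\beta\equiv0$.
\end{lem}

\begin{proof}
We have $|\phi|\le C|z|^m$ with $m<0$. By compactness of $Y/\C^*$, the functions $|z|^{10}$ and $|\lambda|$ are comparable on $Y$. Hence $|Z(\tau)|\ge cy^{-1/10}$. So $\phi\circ\beta\to0$ uniformly as $y\to0$, and the reflection principle gives $\phi\circ\beta\equiv0$.
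\end{proof}

Put $E:=\iota(\cK\cap\{|z|<1\})$. This is a bounded domain in $\C^6\times\C^*$, and the origin is its only boundary point with $z=0$. By Propositions \ref{psc} and \ref{emb}, it is locally $\cC^\ell$ smooth on $\partial E\cap\{0<|z|<1\}$, and locally pseudoconvex at every boundary point other than the origin. Thus $E$ is locally pseudoconvex in the Stein manifold $\C^6\times\C^*$, and so it is pseudoconvex.

\section{Proof of Part 3) of the Main Theorem and concluding remarks}

\noindent{\bf Step 1:} {\it The pair $(A,D)$.}

Let $G_1$ be the first component of $G$. The function $h:=G_1^2/P$ is holomorphic on $\cK$, has degree $-1$, and is not identically zero. The inequality $\rho<0$ gives $|h|\le C_0/|z|$ for some $C_0$. Regard $h$ as a function on $E$ by means of $\iota$, and put
\[
E_0:=\{\zeta\in E:\ |h(\zeta)|<8C_0\}.
\]
This set is pseudoconvex, and $E_0\ne E$ because $h$ is unbounded. It contains the connected set $E\cap\{|z|>1/4\}$, to which each of its points is joined along an orbit. So $E_0$ is a domain.

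Choose a point $q_0$ with $|z(q_0)|=1/2$ on the orbit of a point of $\beta(\cS)$, and put
\[
d(t):=\iota(t\cdot q_0),\qquad0<|t|<2 .
\]
Since $h(q_0)=0$, the map $d$ takes values in $E_0$. It extends holomorphically by $d(0)=0$. Take $\delta>0$ such that the $4\delta$-neighborhood of the circle $d(\partial\Delta)$ lies in $E\cap\{1/4<|z|<3/4\}$. Let $U$ be the $2\delta$-neighborhood of this circle.

There is a holomorphic map $T:\Delta\to B(0,\delta)\subset\C^7$ whose cluster set at every point of $\partial\Delta$ contains a fixed ball $B_1$. To see this, take $|s_j|=1-2^{-j}$ and $v_j\in B(0,1)$ such that the points $(s_j/|s_j|,v_j)$ are dense in $\partial\Delta\times B(0,1)$. The sequence $(s_j)$ is interpolating for $H^\infty(\Delta)$ \cite[Chapter VII]{ga}. Interpolate the values $v_j$ and multiply by a small constant.

Define
\begin{align*}
D&:=\{(\zeta-T(s),s):\ \zeta\in E_0,\ s\in\Delta\},\\
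A&:=\{(\zeta-T(s),s):\ \zeta\in\partial E,\ \tfrac14<|z(\zeta)|<\tfrac34,\ s\in\Delta\}\ \cup\ (U\times\partial\Delta).
\end{align*}
The domain $D$ is bounded. It is biholomorphic to $E_0\times\Delta$, and hence pseudoconvex. Moreover, $D\cap(U\times\C)=U\times\Delta$. So $A$ is open in $\partial D$, and $D$ is locally $\cC^\ell$ smooth on $A$.

\smallskip
\noindent{\bf Step 2:} {\it Vanishing of moments.}

Let $f\in\cA(A,D)$, and put $f_s(\zeta):=f(\zeta-T(s),s)$. For $m\in\mathbb Z$ and $q\in\cK$ let
\[
f_{s,m}(q):=\frac1{2\pi i}\int_{|t|=1/(2|z(q)|)}f_s(\iota(t\cdot q))\,\frac{dt}{t^{m+1}} .
\]
This function is holomorphic on $\cK$ and has degree $m$. It is bounded on $\cK\cap\{|z|=1/2\}$, since $f_s\circ\iota$ is continuous on the compact closure of that set. By Lemma \ref{van}, $f_{s,m}(q_0)=0$ for $m<0$.

Now consider
\[
H_m(b,s):=\frac1{2\pi i}\int_{|t|=1}f(d(t)-b,s)\,\frac{dt}{t^{m+1}},\qquad|b|<2\delta,\ |s|\le1 .
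\]
This function is holomorphic for $|s|<1$. It is continuous up to $|s|=1$ because $U\times\partial\Delta\subset A$. For $m<0$ we have just shown that $H_m(T(s),s)=0$. By the choice of $T$, the function $H_m$ vanishes on $B_1\times\partial\Delta$. The maximum principle and the identity theorem give
\begin{equation}\label{mom}
H_m\equiv0,\qquad m<0 .
\end{equation}

\smallskip
\noindent{\bf Step 3:} {\it Proof of} (i).

By \eqref{mom}, the function $(t,v)\mapsto f_s(d(t)+v)$ extends from a neighborhood of $\{|t|=1,\ |v|\le\delta/2\}$ to a holomorphic function $\Psi_s(t,v)$ near $\{|t|\le1,\ |v|\le\delta/2\}$. It depends holomorphically on $s$. The equation $\partial_t\Psi_s=d'(t)\cdot\partial_v\Psi_s$ holds near $|t|=1$, and hence everywhere. It implies that
\[
\Psi_s(t,v)=\Psi_s(0,d(t)+v)\quad\text{for small $t$ and $v$}.
\]

Fix a small $t_1>0$. By the identity theorem, $\Psi_s(t,v)=f_s(d(t)+v)$ for $t_1\le|t|\le1$ and $v$ small enough. So $f_s$ coincides with $\Psi_s(0,\cdot)$ near the circle $d(t_1\partial\Delta)$. For all $q$ near $t_1\cdot q_0$, the function $t\mapsto f_s(\iota(t\cdot q))$ therefore extends holomorphically across $t=0$. Since $\cK$ is connected, $f_{s,m}\equiv0$ for $m<0$.

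Consequently, the series $\sum_{m\ge0}f_{s,m}$ extends $f_s$ to $E$. For small $\delta_1$, its sum agrees with $\Psi_s(0,\cdot)$ on the connected set $E\cap\{|z|<\delta_1\}$. Thus $f$ extends holomorphically to the domain
\[
D':=\{(\zeta-T(s),s):\ \zeta\in E\cup B(0,\delta_1),\ s\in\Delta\},
\]
which does not depend on $f$. Since $\overline E\cap\{z=0\}=\{0\}$, we have $D'\not\subset\overline D$. This proves (i).

\smallskip
\noindent{\bf Step 4:} {\it Proof of} (ii) {\it and conclusion.}

The function $\log_2(|h|/4C_0)$, transported to $D$, is plurisubharmonic and at most $1$. It is negative near $A$. Hence it is a minorant of $\omega(\cdot,A,D)$.

Choose $\zeta\in E\cap\partial E_0$, and put $p:=(\zeta-T(0),0)\in D'\cap\partial D$. Then $\omega(\cdot,A,D)$ tends to $1$ at $p$. On the other hand, $p\in\widetilde D$, and $\gamma(\cdot,A,D)$ is upper semicontinuous and smaller than $1$ on $\widetilde D$. So (ii) holds near $p$.

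Finally, let $X$ be a cross with $(A_1,D_1)=(A,D)$. Join a point of $D$ to a point of $D'\setminus\overline D$ by a path in $D'$. On this path $\gamma(\cdot,A,D)\le c<1$. Choose $z_j\in D_j$ close enough to $A_j$ for $j\ge2$. The product of the path with $(z_2,\dots,z_N)$ starts in $\Xo$ and stays in $\{\gamma<1\}$. Its endpoint belongs to $\widetilde X$ and not to $\prod_jD_j$. The Main Theorem is proved. \qed

\medskip
We end with a remark and two questions.

\smallskip
\noindent1. The wedge can also fail to be maximal inside the product. Let $N=2$, let $(A_1,D_1)$ be the pair above, and let $A_2$ be a half-circle in $\partial\Delta$. Near $p$ we have $\gamma(z_1,A,D)<c$ for some $c<1$, while $\omega(z_1,A,D)\to1$. If $z_1\in D$ is close to $p$ and $\omega(z_2,A_2,\Delta)=(1-c)/2$, then $(z_1,z_2)\in\widetilde X\setminus\Xo$.

\smallskip
\noindent2. Our example has any prescribed finite smoothness on $A$. We have not obtained $\cC^\infty$ smoothness, because Corollary \ref{peak} gives only finitely many derivatives for a fixed degree. Is there an example with $A$ of class $\cC^\infty$, or real analytic? Is there one in $\C^2$?

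\smallskip
\noindent3. Does Part 2) hold for bounded pseudoconvex domains with $\cC^2$ or Lipschitz boundary? The proof of Theorem \ref{reg} differentiates the Levi form, and so does not cover them.

\end{document}
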